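\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\iso}{\Phi_{\rm iso}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{Exact glass transition and loss of isotropy in the quadrupolar glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinite-range glass of $m$-component quadrupoles rigorously, without truncating the free energy. For $m=3$ and mean coupling $J_0<-5J/7$, the transition occurs exactly at $T_C=6J/5$, and the one-step replica symmetry breaking free energy is exact in an interval below it. For every $m\ge4$, the isotropic sector has a discontinuous transition at a temperature $T_D$ given by a one-dimensional variational formula. As $m\to\infty$, $T_D$ grows like $\sqrt m$. However, for large $m$ the isotropic glass is never the equilibrium state: for every $J_0$, isotropy is already lost at temperatures of order $J\sqrt{m\log m}$. This order is sharp when $J_0$ is sufficiently negative.
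\end{abstract}

\maketitle

\section{INTRODUCTION}

Diluted molecular crystals can freeze into states with random molecular orientations \cite{binder}. The mean-field model for this freezing, due to Goldbart and Sherrington \cite{gs}, has no spin inversion symmetry. As in the Potts glass \cite{gks}, one therefore expects one-step replica symmetry breaking ($1RSB$) near the transition \cite{ge}.

Mancini and Sherrington (MS) \cite{ms} constructed a $1RSB$ solution from the replica free energy expanded to fourth order. They found a stable continuous solution for $2.46<m<m^*\simeq3.37$ and a discontinuous one for $m>m^*$. The discontinuous solution is controlled only near the non-integer value $m^*$, and large $m$ was discussed by analogy with the Potts glass. Their stability analysis is local and is confined to the isotropic order parameter. It cannot exclude an earlier transition to a distant state, even for $m=3$.

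Parisi formulas for vector spins have since been proved \cite{pan,chen1,cm}. In the Potts case they have been reduced by symmetry \cite{bs,chen2,issa}, an idea that we borrow. The colour symmetry of the Potts glass holds at high temperature \cite{kim}, can fail when there are many colours \cite{mourrat}, and is restored by an antiferromagnetic coupling \cite{chen3}. One-step phases have been established for the Ising $p$-spin model \cite{zhou}. We know of no corresponding results for the quadrupolar glass.

Here we prove that the MS picture is exact near the transition for the physical dimension $m=3$, when $J_0<-5J/7$. We also prove that it fails for large $m$, whatever the value of $J_0$. The competing state has fourth-rank orientational order, which $J_0$ cannot suppress.

Section II sets up the variational principle. Section III locates and describes the transition of the isotropic sector for every integer $m\ge3$. Section IV tests this sector against anisotropic states. Section V treats the dynamical temperature, and Sec.~VI lists what remains open.

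\section{Uniaxial quadrupolar glass}

The Hamiltonian is $H=-\sum_{i<j}J_{ij}({\bf S}^i\cdot{\bf S}^j)^2$, where ${\bf S}^i=\sqrt m\,u_i$ and $u_i$ is a unit vector in $\mathbb R^m$. The $J_{ij}$ are independent Gaussians of mean $J_0/N$ and variance $J^2/N$. We set $k_B=1$ and write $du$ for the uniform probability on the sphere. Let
\[
\phi(u)=c\,(uu^T-\Id/m),\qquad c^2=\tfrac12m(m+2),\qquad K(u,v)=\phi(u)\cdot\phi(v).
\]
We regard $\phi$ as a vector in the space of traceless symmetric matrices, of dimension $D=(m-1)(m+2)/2$. Then $|\phi|^2=D$, $\int\phi\,du=0$ and $\int\phi\phi^Tdu=\Id$. The symbols $|\cdot|$ and $\|\cdot\|$ denote the Euclidean and operator norms. After dropping a term independent of the spins,
\be
-\beta H=b\sum_{i<j}\Big(\frac{\xi_{ij}}{\sqrt N}+\frac\eta N\Big)K(u_i,u_j),\qquad
b=\frac{T_C}{T},\quad T_C=\frac{2mJ}{m+2},\quad\eta=\frac{J_0}J,
\label{ham}
\ee
with standard Gaussians $\xi_{ij}$. Put $\Phi_N=N^{-1}\E\log\int e^{-\beta H}\prod_idu_i$.

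Let $\phi_4$ be an orthonormal basis of the spherical harmonics of degree four, and let $\chi=(\phi,\phi_4)$. The orientational order parameter is $X=(M,W)=N^{-1}\sum_i\chi(u_i)$. The self-overlap $z=N^{-1}\sum_i\phi(u_i)\phi(u_i)^T$ is an affine function of $X$. Expanding $K^2$ in harmonics gives
\be
|z|^2=D+\kappa_2|M|^2+\kappa_4|W|^2,\qquad
\kappa_2=\frac1D\iint K^3=\frac{2(m^2-4)}{m+4},\qquad
\kappa_4=\frac{6m(m+2)}{(m+4)(m+6)} .
\ee
We call the system \emph{isotropic} if $X\to0$ in probability under the averaged Gibbs measure. We call it \emph{anisotropic} if $|X|$ exceeds a positive constant with probability tending to one.

Let $\Phi(X)$ be the upper limit of $\Phi_N$ restricted to a ball around $X$, the radius being sent to zero after $N\to\infty$. The \emph{isotropic sector} has free energy $\iso=\Phi(0)$. A finite covering and Gaussian concentration show that $\limsup\Phi_N=\max\Phi(X)$. They also show that a compact set on which $\Phi(X)<\liminf\Phi_N$ has vanishing Gibbs weight.

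\subsection{Variational principle}

Consider the auxiliary model with $\eta=0$ in which $N(y\cdot X-b^2|z|^2/4)$ is added to (\ref{ham}). By the Parisi formula with self-overlap correction \cite{chen1,cm}, its free energy converges to $F(b,y)=\inf_\pi\cP(\pi,y)$, where
\be
\cP(\pi,y)=\E\log\iint e^{\,b\,w^\pi(\alpha)\cdot\phi-\frac{b^2}2\phi\cdot\pi(1)\phi+y\cdot\chi}\,du\,\mathfrak R(d\alpha)+\frac{b^2}4\int_0^1|\pi(\tau)|^2d\tau .
\label{parisi}
\ee
Here $\pi$ is a nondecreasing path of positive semidefinite $D\times D$ matrices, and $\mathfrak R$ is the Ruelle cascade with uniformly distributed overlap. The field $w^\pi$ is Gaussian with covariance $\pi(\alpha\cdot\alpha')$. Comparing the two Hamiltonians near a given $X$, we have for all $\pi$ and $y$
\be
\Phi(X)\le\frac{b^2}4|z|^2+\frac{b\eta}2|M|^2-y\cdot X+\cP(\pi,y).
\label{sector}
\ee

At $y=0$, scalar paths suffice. Indeed, add a cascade field with path $\varepsilon\tau\Id$, which changes the free energy and the functional by $O(\varepsilon)$. By Theorem 1.3 of Ref.~\cite{ci} (uniqueness of Parisi measures), the perturbed variational problem has a unique optimizer among paths with $|\pi|\le D$. This optimizer commutes with the irreducible action of $O(m)$, so it equals $q(\tau)\Id$. Now let $\varepsilon\to0$.

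Fix $\bar s\ge\max(2,b^2\sqrt D)$. Let $\zeta$ be the law of $s=b^2q(\tau)$ on $[0,\bar s]$, and put $x(s)=\zeta([0,s])$ and $\Lambda(h)=\log\int e^{h\cdot\phi}du$. Then $F(b):=F(b,0)=\min_\zeta\cP(\zeta)$, where
\be
\cP(\zeta)=U(0,0)+\frac D{4b^2}\int s^2d\zeta,\qquad
\partial_sU+\tfrac12\big(\Delta U+x|\nabla U|^2\big)=0,\qquad U(\bar s,h)=\Lambda(h)-\tfrac12D\bar s .
\label{pde}
\ee
The spatial derivatives of $U$ are bounded and depend continuously on $\zeta$, and $\cP$ is strictly convex in $\zeta$ \cite{chen4,ac2}. The minimizer $\zeta_b$ is thus unique and continuous in $b$, and
\be
\frac{dF}{d(b^{-2})}=\frac D4\int s^2d\zeta_b .
\label{env}
\ee

Let $I(X)=\sup_y\{y\cdot X-\log\int e^{y\cdot\chi}du\}$. This is the least relative entropy, with respect to $du$, of a measure $\mu$ with $\int\chi\,d\mu=X$. It is positive for $X\neq0$.

\begin{lemma}\label{Liso}
For every $J_0$ we have $\liminf\Phi_N\ge\iso=Db^2/4+F(b)$, and
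\be
\Phi(X)\le\iso+\Big(\frac{b\eta}2+\frac{\kappa_2b^2}4\Big)|M|^2+\frac{\kappa_4b^2}4|W|^2-I(X).
\label{aniso}
\ee
\end{lemma}

\begin{pf}
Take the scalar path of $\zeta_b$, and let $\langle\cdot\rangle$ be the one-site Gibbs average in (\ref{parisi}) at $y=0$. By rotation invariance, $u$ is uniform under $\E\langle\cdot\rangle$. Hence
\[
\cP(\pi,y)-F(b)=\E\log\langle e^{y\cdot\chi}\rangle\le\log\int e^{y\cdot\chi}du .
\]
Optimizing (\ref{sector}) over $y$ gives (\ref{aniso}) with $Db^2/4+F(b)$ in place of $\iso$. For the auxiliary model at $y=0$, the same argument gives the bound $F(b)-I(X)$. Its partition function is therefore carried by $|X|\le\varepsilon$. On that set the two exponents differ by $N(Db^2/4+O(\varepsilon^2))+O(1)$, which proves the first claim.
\end{pf}

\section{One-step replica symmetry breaking theory}

Given $\zeta$, let $dh_s=x(s)\nabla U(s,h_s)\,ds+dB_s$ with $h_0=0$, where $B$ is a Brownian motion in $\mathbb R^D$. Define
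\[
\Gamma(s)=\E|\nabla U(s,h_s)|^2,\qquad g(s)=\int_0^s\big(\Gamma(r)-Dr/b^2\big)dr .
\]
Linearizing (\ref{pde}) and using the Feynman--Kac formula gives $\delta\cP=-\frac12\int g\,d(\delta\zeta)$. Thus, as for Ising spins \cite{ac1},
\be
\zeta=\zeta_b\quad\Longleftrightarrow\quad\zeta\text{ is supported on the global maximizers of }g .
\label{opt}
\ee
Rotation invariance gives $g'(0)=0$.

We use subscripts for spatial derivatives and sum over repeated indices. For $\mathcal L=\partial_s+\frac12\Delta+x\nabla U\cdot\nabla$, Eq.~(\ref{pde}) gives
\[
\mathcal LU_i=0,\qquad\mathcal LU_{ij}=-xU_{ik}U_{jk},\qquad
\mathcal LU_{ijl}=-x(U_{ijk}U_{kl}+U_{ilk}U_{kj}+U_{jlk}U_{ki}).
\]
Put $w_1=\E\,\tr(\nabla^2U)^3$ and $w_2=\E|\nabla^3U|^2$, evaluated at $(s,h_s)$. It\^o's formula yields
\be
\begin{gathered}
\Gamma'=\E|\nabla^2U|^2,\qquad\Gamma''=w_2-2xw_1,\\
w_1'=\E\big[3U_{ijk}U_{ijl}U_{kl}-3x\,\tr(\nabla^2U)^4\big],\qquad
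w_2'=\E\big[|\nabla^4U|^2-6xU_{ijk}U_{ijl}U_{kl}\big].
\end{gathered}
\label{ito}
\ee

The paramagnet is $\zeta=\delta_0$. In that case $U=\Lambda-Ds/2$, $\cP=0$, and $h_s$ has the law of $s\phi(u)+B_s$ with $u$ uniform. Moreover $\Gamma=2\psi'$, where
\be
\psi(s)=\E\,\Lambda\big(s\phi(u)+\sqrt sZ\big)-\tfrac12Ds .
\ee
Throughout, $Z$ is a standard Gaussian vector in $\mathbb R^D$. The function $\psi$ is the relative entropy of $\sqrt s\,\phi(u)+Z$ with respect to $Z$. It is convex, it satisfies $\psi'\le D/2$, and by (\ref{ito})
\be
\psi(s)=\tfrac14Ds^2+\tfrac1{12}(\kappa_2-2)Ds^3+O(s^4).
\label{taylor}
\ee
Since $g=2\psi-Ds^2/(2b^2)$ at $\delta_0$, criterion (\ref{opt}) shows that
\be
\iso=\frac{Db^2}4\iff\zeta_b=\delta_0\iff b\le b_D,\qquad
b_D^{-2}:=\sup_{s>0}\frac{4\psi(s)}{Ds^2}.
\label{bD}
\ee
The isotropic sector therefore freezes at $T_D=T_C/b_D$.

\subsection{Three components}

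Here $D=5$ and $\kappa_2=\kappa_4=10/7$. Let $C_3$ and $C_4$ be the third and fourth cumulant tensors of $\phi$. The tensor $C_3$ is traceless, and $|C_3|^2=\kappa_2D=50/7$. The only quartic invariant of a traceless $3\times3$ matrix $h$ is $|h|^4$, and $\int(h\cdot\phi)^4du=\frac{15}7|h|^4$. So $C_4$ is $-\frac27$ times the sum of the three pairings, and $|C_4|^2=60/7$.

We first exclude a discontinuous transition above $T_C$. This needs a bound for all $s$, which a Landau expansion cannot supply. The analogous problem for planar rotations is treated, by other means, in Ref.~\cite{ywf}.

\begin{lemma}\label{Lpsi}
For $m=3$, $\psi(s)<\frac54s^2$ for every $s>0$.
\end{lemma}

\begin{pf}
As $\psi'\le5/2$, it suffices to treat $s\le1$, that is, $\rho=s/(1+s)\le\frac12$. Let $L$ be the density of $\sqrt\rho\,\phi(u)+\sqrt{1-\rho}\,Z$ relative to the standard Gaussian measure. All norms and expectations below refer to that measure. Then
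\[
\psi=\tfrac52\big[s-\log(1+s)\big]+\mathcal N,\qquad\mathcal N=\E\,L\log L .
\]
Expanding in $\rho$, the claim becomes
\be
\mathcal N<\frac54\sum_{k\ge3}\frac{(k-1)(k-2)}k\rho^k=\frac56\rho^3+\frac{15}8\rho^4+3\rho^5+\frac{25}6\rho^6+\cdots .
\label{goal}
\ee

The Hermite expansion of $L$ is $1+\sum_{k\ge3}\rho^{k/2}L_k$, with $L_k$ independent of $\rho$. We have $\|L_3\|_2^2=|C_3|^2/6=25/21$ and $\|L_4\|_2^2=|C_4|^2/24=5/14$. Mehler's formula gives
\[
\|L\|_2^2=(1-\rho^2)^{-5/2}\iint\exp\frac{\rho K-5\rho^2}{1-\rho^2}\,du\,dv .
\]
At $\rho=\frac12$ this equals $(4/3)^{5/2}e^{-10/3}\int_0^1e^{5\tau^2}d\tau$. The integral is $\sum_k5^k/[k!(2k+1)]<17.2$, because the terms with $k\le14$ total less than $17.172$ and the rest less than $0.002$. So $\|L\|_2^2<1.26$ at $\rho=\frac12$. For $\rho\le\frac12$, the remainder $R=L-1-\rho^{3/2}L_3$ therefore obeys
\be
\|R\|_2^2\le\tfrac5{14}\rho^4+(2\rho)^5\big(0.26-\tfrac{25}{168}-\tfrac5{224}\big)\le\tfrac5{14}\rho^4+2.85\rho^5 .
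\label{rem}
\ee

For $\frac14\le\rho\le\frac12$, use $\mathcal N\le\|L-1\|_2^2=\frac{25}{21}\rho^3+\|R\|_2^2$. The right side of (\ref{goal}) exceeds this by more than $\rho^3(\frac{85}{56}\rho-\frac5{14})>0$.

For $\rho\le\frac14$, Eq.~(\ref{rem}) gives $\|R\|_2^2\le1.07\rho^4$. Write $a_-=\max(-a,0)$. For $a\ge-1$ we have $(1+a)\log(1+a)-a\le\frac12a^2+\frac12a_-^3$; for negative $a$ this follows from the series $\sum_{k\ge2}a_-^k/[k(k-1)]$. The function $\min(1,a_-)^{3/2}$ is $\frac32$-Lipschitz, so
\be
\mathcal N\le\tfrac{25}{42}\rho^3+\tfrac12\|R\|_2^2+\tfrac12\Big(\rho^{9/4}\big[\E(L_3)_-^3\big]^{1/2}+\tfrac32\|R\|_2\Big)^2 .
\label{small}
\ee
The eigenvalues of the matrix $Z$ are $\sqrt{2/3}\,|Z|\cos(\theta+2\pi k/3)$, $k=0,1,2$. Their Vandermonde determinant is proportional to $|Z|^3\sin3\theta$. Hence $\omega=\cos3\theta$ is uniform on $[-1,1]$ and independent of $|Z|$. The invariant cubic $L_3$ is proportional to $\tr Z^3$, and its norm fixes $L_3=\frac{\sqrt5}{21}|Z|^3\omega$. Thus
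\[
\E(L_3)_-^3=\frac18\Big(\frac{\sqrt5}{21}\Big)^3\frac{2^{9/2}\,6!}{3\sqrt\pi/4}<1.85 .
\]
Now (\ref{small}) gives
\[
\mathcal N\le\tfrac{25}{42}\rho^3+\big[0.535+\tfrac12(0.962+1.553)^2\big]\rho^4<\tfrac{25}{42}\rho^3+3.7\rho^4 .
\]
It remains to check that $\frac5{21\rho}+\frac{15}8+3\rho+\frac{25}6\rho^2>3.7$. Since $\rho^2\ge\frac25\rho-\frac1{25}$, the left side is at least $2\sqrt{10/9}+\frac{15}8-\frac16>3.8$.
\end{pf}

\begin{theorem}\label{T1}
For $m=3$, $T_D=T_C$. For all $T$ in an interval below $T_C$, $\zeta_b=x\delta_0+(1-x)\delta_{b^2q}$ with $0<x<1$ and $q>0$. In that interval
\be
\iso=\frac{5b^2}4+\min_{0<x\le1,\;q\ge0}\Big\{\frac1x\log\E\,e^{x\Lambda(b\sqrt qZ)}-\frac52b^2q+\frac54b^2(1-x)q^2\Big\}.
\label{onersb}
\ee
As $t=1-T^2/T_C^2\downarrow0$, we have $x\to5/7$, $q\sim7t/4$ and $\iso-5b^2/4\sim-35t^3/96$.
\end{theorem}

\begin{pf}
Lemma \ref{Lpsi} and Eqs.~(\ref{taylor}) and (\ref{bD}) give $b_D=1$. As $b\downarrow1$, $\zeta_b\to\delta_0$, so $g\to2\psi-\frac52s^2$ uniformly. This limit is negative for $s>0$, while $g(0)=0$. By (\ref{opt}), for any $\delta>0$ the support of $\zeta_b$ lies in $[0,\delta)$ once $b$ is close to $1$.

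We count the support points using derivatives of $\Gamma$, a method familiar for Ising spins \cite{ac1,pei}. Take $\delta$ and $b-1$ small. On $[0,\delta]$ the process $h_s$ is small in probability. The averages in (\ref{ito}) are then uniformly close to their values at $\nabla^2U=\Id$, $\nabla^3U=C_3$, $\nabla^4U=C_4$, namely
\[
w_1=5,\qquad w_2=\tfrac{50}7,\qquad w_1'=\tfrac{150}7-15x,\qquad w_2'=\tfrac{60}7-\tfrac{300}7x .
\]
So $r=w_2/(2w_1)$ is close to $5/7$, and $r'$ is close to $-\frac{108}{49}-\frac{15}7x$. This is negative for every $x\in[0,1]$. Since $x(s)$ is nondecreasing, $r-x$ is strictly decreasing. Hence $g'''=2w_1(r-x)$ changes sign at most once, and $g''$ has at most two zeros in $[0,\delta]$.

Suppose that there are two support points $0<s_1<s_2$. Then $g'$ vanishes at $0$, at $s_1$, at $s_2$, and at a point between $s_1$ and $s_2$. This gives $g''$ three zeros, which is impossible. As $\zeta_b\ne\delta_0$, there is exactly one positive support point $s_1=b^2q$.

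If $\zeta_b=\delta_{s_1}$, then $g'''>0$ on $(0,s_1)$. Together with $g'(0)=g'(s_1)=0$, this gives $g(s_1)<g(0)$, contradicting (\ref{opt}). So $\zeta_b$ has two atoms, and solving (\ref{pde}) by the Cole--Hopf transformation gives (\ref{onersb}).

Since $g(0)=g(s_1)$ and $g'(0)=g'(s_1)=0$, both $g''$ and $g'''$ vanish somewhere in $(0,s_1)$. It follows that $x\to5/7$, that $g'''=O(q)$ on this interval, and that $g''(0)=O(q^2)$. Next, $\frac d{ds}\E\Delta U=-x\Gamma'$. At $s_1$ we have $\Delta U=D-|\nabla U|^2$ and $\Gamma=Dq$. By rotation invariance, $\nabla^2U(0,0)=[1-(1-x)q]\Id$. The relation $g''(0)=O(q^2)$ now reads $1-(1-x)q=1/b+O(q^2)$, so $q\sim7t/4$. Integrating (\ref{env}) gives the last assertion.
\end{pf}

The break point and the cubic coefficient agree with those of MS.

\subsection{Four or more components}

We shall twice need the following bound for a traceless symmetric $m\times m$ matrix $A$:
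\be
\log\int e^{u^TAu}du\le\frac{2\,\tr A^2}{m^2}\qquad\text{if }\|A\|\le\frac m4 .
\label{sph}
\ee
To prove it, let $v$ be a standard Gaussian vector in $\mathbb R^m$. Jensen's inequality in $|v|^2/m$ bounds the integral by $\E e^{v^TAv/m}=\det(\Id-2A/m)^{-1/2}$. Then use $-\log(1-a)\le a+a^2$ for $|a|\le\frac12$.

\begin{theorem}\label{T2}
For every $m\ge4$, $T_D>T_C$. The maximizers in (\ref{bD}) form a nonempty compact set $\mathcal S\subset(0,\infty)$. As $T\uparrow T_D$, the part of $\zeta_b$ away from $0$ has positive mass tending to zero, and its support approaches $\mathcal S$. Thus the overlap jumps, and there is no latent heat. As $m\to\infty$, with $q_D=s/b_D^2$ for any $s\in\mathcal S$,
\be
mb_D^2\to\frac{\lambda_D^3}{(\lambda_D-1)^2}\simeq7.90,\qquad q_D\to(1-1/\lambda_D)^2\simeq0.647 .
\label{limD}
\ee
Here $\lambda_D\simeq5.116$ is the unique root above $1$ of $4\log\lambda=\lambda+2-3/\lambda$.
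\end{theorem}

\begin{pf}
For $m\ge4$ we have $\kappa_2>2$. By (\ref{taylor}), the ratio in (\ref{bD}) tends to $1$ from above as $s\to0$. It is also at most $2/s$. This gives $b_D<1$ and the claim on $\mathcal S$.

As $b\downarrow b_D$, $\zeta_b\to\delta_0$, and $g$ converges in $C^2$ to $2\psi-Ds^2/(2b_D^2)$. The limit is maximal exactly on $\{0\}\cup\mathcal S$, and its second derivative at $0$ is $D(1-b_D^{-2})<0$. So $g<0$ on a fixed interval $(0,\delta]$. Now (\ref{opt}) and $\zeta_b\ne\delta_0$ give the statement on the support, and (\ref{env}) gives the continuity of the energy.

Put $s=\lambda/m$. Up to $O(1)$, $\psi+Ds/2$ is the mean of $\log\int\exp[\frac m2u^T(\sqrt\lambda\,\mathsf G+\lambda u_0u_0^T)u]\,du$. Here $u_0$ is a unit vector and $\mathsf G$ is a GOE matrix with limiting spectrum $[-2,2]$. This is the spherical spin glass with a ferromagnetic coupling. Its free energy per component tends to $\lambda/4$ for $\lambda\le1$, and to $\lambda/2-\frac12\log\lambda-1/(4\lambda)$ for $\lambda\ge1$ \cite{ktj,bl}. By convexity it follows that, locally uniformly in $\lambda>0$,
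\be
\frac{\psi(\lambda/m)}m\to\psi_\infty(\lambda),\qquad
\frac{\psi'(\lambda/m)}{m^2}\to\psi_\infty'(\lambda)=\frac14\big[\max(0,1-1/\lambda)\big]^2,
\label{psiinf}
\ee
where $\psi_\infty=\frac14(\lambda-2\log\lambda-1/\lambda)$ for $\lambda\ge1$ and $\psi_\infty=0$ otherwise.

Large $\lambda$ do not contribute to the supremum, because $\psi'\le D/2$. Small $\lambda$ do not contribute either. Indeed, Jensen's inequality and (\ref{sph}) give
\be
\psi(s)\le\log\int e^{sK(u,u_0)}du\le2\lambda^2\qquad(\lambda\le1/4).
\label{smalll}
\ee
So $1/(mb_D^2)\to\max8\psi_\infty/\lambda^2$. The stationarity condition is $\lambda+2-3/\lambda-4\log\lambda=0$. The left side vanishes at $1$ and has derivative $(\lambda-1)(\lambda-3)/\lambda^2$, so the root above $1$ is unique. This proves (\ref{limD}).
\end{pf}

\section{Stability analysis}

Minimizing over $\zeta$ has accounted for every further breaking of replica symmetry. We must still compare the isotropic sector with all sectors $X\ne0$. In (\ref{aniso}), a negative $J_0$ controls the term in $M$ but leaves the term in $W$ unchanged.

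\subsection{Three components}

\begin{lemma}\label{Lsub}
Every spherical harmonic $f$ of degree four on $S^2$ satisfies $\log\int e^fdu\le0.695\int f^2du$.
\end{lemma}

\begin{pf}
Normalize $\int f^2=1$ and put $\mu_k=\int f^k$. The tensor square of the degree-four harmonics contains each degree $l\le8$ once. By Schur's lemma, pointwise multiplication scales squared norms on the component $l$ by a constant. Computing its Hilbert--Schmidt norm shows that this constant is $81\int_0^1P_4^2P_l$, where the $P_l$ are Legendre polynomials. For $l=0,2,4,6,8$ the integrals are
\[
\tfrac19,\qquad\tfrac{20}{693},\qquad\tfrac{18}{1001},\qquad\tfrac{20}{1287},\qquad\tfrac{490}{21879}.
\]
The unit vector $f\otimes f$ has weight $1/9$ on $l=0$. Also, $\mu_3$ is the scalar product of $f$ with the $l=4$ part of $f^2$. Hence
\[
\mu_4\le1+72\cdot\tfrac{20}{693}<3.08,\qquad\mu_3^2\le72\cdot\tfrac{18}{1001}<1.3 .
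\]

At a fixed point, the value of $f$ and the two components of its gradient are orthogonal linear functionals of $f$. Their squared norms are $9$, $90$ and $90$. Bessel's inequality gives $|\nabla f|^2\le10(9-f^2)$. Integration by parts gives $20\mu_{2k+2}=(2k+1)\int f^{2k}|\nabla f|^2$. For $\epsilon_k=\mu_{2k}/(2k)!$ these two facts imply
\be
\epsilon_{k+1}\le\frac{9\,\epsilon_k}{(2k+2)(2k+3)},\qquad\text{so}\qquad
\epsilon_2\le0.1284,\quad\epsilon_3\le0.0275,\quad\epsilon_4\le0.0035 .
\label{eps}
\ee

The odd terms in the series of $\int e^{\tau f}$ obey $\mu_3\tau^3/6\le0.19\tau^2+0.048\tau^4$ and, by Cauchy--Schwarz,
\[
\frac{\mu_{2k+1}\tau^{2k+1}}{(2k+1)!}\le\theta\epsilon_k\tau^{2k}+\frac{2k+2}{4\theta(2k+1)}\,\epsilon_{k+1}\tau^{2k+2}\qquad(\theta>0).
\]
Take $\theta=0.5$ for $k=2$ and $\theta=0.4$ for $k\ge3$. Then
\[
\int e^{\tau f}du\le1+0.69\tau^2+(1.5\epsilon_2+0.048)\tau^4+2\epsilon_3\tau^6+2.12\sum_{k\ge4}\epsilon_k\tau^{2k}.
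\]
The coefficients of $\tau^4$, $\tau^6$ and $\tau^8$ are at most $0.241$, $0.055$ and $0.0075$. Those of $e^{0.695\tau^2}$ exceed $0.2415$, $0.0559$ and $0.0097$. The ratio in (\ref{eps}) is below $0.695/(k+1)$ for $k\ge4$, so the comparison persists at all orders.
\end{pf}

\begin{theorem}\label{T3}
Let $m=3$, $b^2\le1.007$ and $\eta<-5b/7$. Then the system is isotropic and $\Phi_N\to\iso$. In particular, for $J_0<-5J/7$ the unconstrained model has $\Phi_N\to5b^2/4$ for all $T\ge6J/5$, and its free energy is exactly (\ref{onersb}) in an interval below $6J/5$.
\end{theorem}

\begin{pf}
Lemma \ref{Lsub} gives $I(X)\ge|W|^2/2.78$. In (\ref{aniso}), the coefficient of $|M|^2$ is negative, and that of $|W|^2$ is $b^2/2.8<1/2.78$. So $\Phi(X)<\iso$ for $X\ne0$. Now apply Lemma \ref{Liso} and Theorem \ref{T1}.
\end{pf}

\subsection{Many components}

\begin{theorem}\label{T4}
There is $m_0$ such that the following holds for all $m\ge m_0$.

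(a) For every $J_0$ and every $T\le\frac13T_C\sqrt{m\log m}$, the system is anisotropic and $\liminf\Phi_N>\iso$.

(b) For $J_0\le-D^2J$ and $T\ge16\,T_C\sqrt{m\log m}$, the system is isotropic and $\Phi_N\to Db^2/4$.
\end{theorem}

By (\ref{limD}), $T_D\simeq T_C\sqrt{m/7.9}$. For large $m$, part (a) therefore covers the whole range $T\le T_D$: \emph{the isotropic glass is not the equilibrium state at any temperature or any $J_0$.}

\medskip
\noindent\emph{Proof of (a).} As in Mourrat's argument for the Potts glass \cite{mourrat}, we compare an upper bound on the symmetric sector with a trial state. Our trial state has zero mean quadrupole moment, so it is insensitive to $J_0$. Put $\gamma=b\sqrt{m\log m}\ge3$.

The choice $\zeta=\delta_{b^2}$ gives $\iso\le\E\Lambda(bZ)\le bc\,\E\lambda_{\max}(Z)$. The matrix $Z$ is the traceless part of a GOE matrix with off-diagonal variance $\frac12$, so $\E\lambda_{\max}(Z)\le\sqrt{2m}$. Hence
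\be
\iso\le bm\sqrt{m+2}=o(1)\,m\gamma ,
\label{upiso}
\ee
where $o(1)$ denotes a quantity that depends only on $m$ and vanishes as $m\to\infty$.

Let $e_1,\dots,e_m$ be an orthonormal frame. Let $\nu_a$ be the law of $v/|v|$, where $v$ is Gaussian with mean $\sqrt{7m/3}\,e_a$ and identity covariance. The uniform measure is the image of the centred Gaussian with covariance $\frac{10}3\Id$ under the same map. Relative entropy decreases under a map, so that of $\nu_a$ is at most $\frac m2\log\frac{10}3<0.602\,m$. Cauchy--Schwarz gives $\int u_a^2\,d\nu_a\ge(\E v_a)^2/\E|v|^2=0.7$. By symmetry,
\[
\int\phi\,d\nu_a=S\phi(e_a),\qquad S\ge\frac{0.7m-1}{m-1}.
\]

We now label each site by an axis $\sigma_i$. Divide the sites into groups of $m$, and use each label once in each group. Suppose that $k$ groups have been labelled. For $i$ in the next group and $a\le m$, the sums $\sum_{j:\sigma_j=a}\xi_{ij}$ are independent Gaussians of variance $k$. Give these sites, one by one, the best label not yet used in their group. The expected gain is $m\bar Z\sqrt k$. Here $\bar Z$ is the average over $l=1,\dots,m$ of the expected maximum of $l$ standard Gaussians, so $\bar Z=(1+o(1))\sqrt{2\log m}$. Summing over $k$,
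\[
\lim_{N\to\infty}N^{-3/2}\,\E\sum_{i<j}\xi_{ij}\delta_{\sigma_i\sigma_j}=\frac{2\bar Z}{3\sqrt m}.
\]

Apply the Gibbs variational inequality to the product of the $\nu_{\sigma_i}$, giving any leftover sites the uniform measure. The mean of $K(u_i,u_j)$ is $\frac12S^2(m+2)(m\delta_{\sigma_i\sigma_j}-1)$. The labels are exactly balanced, so $\sum_{i<j}(m\delta_{\sigma_i\sigma_j}-1)=O(N)$, and the term in $\eta$ disappears as $N\to\infty$. Therefore
\[
\liminf\Phi_N\ge\tfrac13bS^2(m+2)\sqrt m\,\bar Z-0.602\,m\ge m\big[(0.23-o(1))\gamma-0.602\big].
\]
For large $m$ and all $\gamma\ge3$, this is at least $m\gamma/40$, which exceeds (\ref{upiso}).\hfill$\square$

\medskip
\noindent\emph{Proof of (b).} Here $b^2\le1/(256\,m\log m)$, and we take $m\ge30$. In (\ref{sector}) choose a constant path $Q$. Write $\phi\cdot Q\phi=\tr Q+y_Q\cdot\chi$ and set $y=(b^2y_Q+y')/2$. Applying Cauchy--Schwarz to the $u$ integral and optimizing over $y'$ gives
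\be
\Phi(X)\le\frac{b^2}4|z-Q|^2+\frac{b\eta}2|M|^2+\frac12\,\E\log\int e^{2b\sqrt QZ\cdot\phi}du-\frac12I(X).
\label{rs}
\ee
We may assume that $I(X)<\infty$. Let $\mu$ be the measure attaining $I(X)$, and let $\Sigma=\int uu^Td\mu$.

If $\|\Sigma\|>2/m$, then $|M|^2=c^2|\Sigma-\Id/m|^2\ge\frac12$. Taking $Q=0$ and using $|z|\le D$, we get $\Phi(X)\le b(bD^2+\eta)/4\le0$. From now on, suppose that $\|\Sigma\|\le2/m$.

We first bound the deformation of $z$ by the entropy. Let $z_a$ be the eigenvalues of $z$, let $E_a$ be its eigenvectors, and put $\mathcal B=\sum_a(\sqrt{z_a}-1)^2$. Take any coupling of $u\sim\mu$ with a uniform $v$. The triangle inequality in $L^2$, applied along each $E_a$, gives Gelbrich's bound \cite{gel}
\[
\mathcal B\le\E|\phi(u)-\phi(v)|^2\le m(m+2)\,\E\,d(u,v)^2,
\]
where $d$ is the geodesic distance. The sphere has Ricci curvature $m-2$. By Talagrand's transport inequality \cite{ov}, some coupling has $\E\,d^2\le2I(X)/(m-2)$. Hence
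\be
\mathcal B\le3m\,I(X).
\label{bures}
\ee
Choose $Q=\sum_a\max(z_a-2,0)E_aE_a^T$. For $a\ge0$ one has $\max(a-2,0)\le2(\sqrt a-1)^2$ and $(\min(a,2)-1)^2\le6(\sqrt a-1)^2$. Since $\tr z=D$, it follows that
\be
\tr Q\le2\mathcal B,\qquad|z-Q|^2\le D+6\mathcal B .
\label{Qb}
\ee

Next, $2b\sqrt QZ\cdot\phi(u)=u^TAu$, where $A=2bc\sqrt QZ$ is viewed as a traceless $m\times m$ Gaussian matrix. Because $Q\le z$, we have in the matrix order
\[
\E A^2\le4b^2c^2\int\phi(u)^2d\mu=4b^2c^4\Big[\Big(1-\frac2m\Big)\Sigma+\frac{\Id}{m^2}\Big]\le2b^2m(m+2)^2\,\Id .
\]
A centred Gaussian symmetric matrix satisfies ${\rm Prob}(\|A\|\ge r)\le2m\exp(-r^2/2\|\E A^2\|)$ \cite{tropp}. This gives
\[
{\rm Prob}(\|A\|>m/4)\le2m\exp\Big(-\frac{4m^2\log m}{(m+2)^2}\Big)\le m^{-2}.
\]
On this event we use $\log\int e^{u^TAu}du\le\|A\|\le4\,\tr A^2/m$, and off it we use (\ref{sph}). Also $\E(\tr A^2)^2\le3(\E\,\tr A^2)^2$ and $\E\,\tr A^2=2b^2m(m+2)\tr Q$. Cauchy--Schwarz then yields
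\be
\E\log\int e^{u^TAu}du\le\frac{2+4\sqrt3}{m^2}\,\E\,\tr A^2\le20\,b^2\,\tr Q .
\label{quench}
\ee
Inserting (\ref{bures})--(\ref{quench}) in (\ref{rs}) gives
\[
\Phi(X)\le\frac{Db^2}4+\Big(65\,mb^2-\frac12\Big)I(X)\le\frac{Db^2}4-\frac14I(X).
\]
For large $m$ we have $b<b_D$, so $\iso=Db^2/4$. Thus $\Phi(X)<\iso$ for all $X\ne0$, and Lemma \ref{Liso} completes the proof.\hfill$\square$

\section{Dynamical transition}

Within the isotropic sector, the first variation of $\cP$ gives
\[
\cP\big(x\delta_0+(1-x)\delta_s\big)=(1-x)\Big[\frac{Ds^2}{4b^2}-\psi(s)\Big]+o(1-x).
\]
Following MS, we define the dynamical temperature $T_G=T_C/b_G$ by the first appearance of a stationary point $s>0$ of the bracket. That is,
\be
b_G^{-2}=\sup_{s>0}\frac{2\psi'(s)}{Ds},
\label{bG}
\ee
and $q_G=s/b_G^2$ at a maximizer. This is a static criterion, and we prove nothing about relaxation times.

\begin{theorem}
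For every $m\ge4$, $T_G>T_D$. As $m\to\infty$, $mb_G^2\to27/4$ and $q_G\to4/9$, so that
\be
\frac{T_G}{T_D}\to\Big[\frac{4\lambda_D^3}{27(\lambda_D-1)^2}\Big]^{1/2}\simeq1.08,\qquad
\frac{q_G}{q_D}\to\frac{4\lambda_D^2}{9(\lambda_D-1)^2}\simeq0.69 .
\ee
\end{theorem}

\begin{pf}
For $m\ge4$, Eq.~(\ref{taylor}) gives $b_G<1$. The inequality $\psi'(s)\le Ds/(2b_G^2)$ is therefore strict for small $s>0$. Integrating it up to a point of $\mathcal S$ gives $b_G<b_D$.

Now put $s=\lambda/m$ in (\ref{bG}). Large $\lambda$ are excluded by $\psi'\le D/2$. Small $\lambda$ are excluded by (\ref{smalll}) and $\psi'(s)\le\psi(2s)/s$. By (\ref{psiinf}), $1/(mb_G^2)\to\max_{\lambda\ge1}(\lambda-1)^2/\lambda^3=4/27$, and the maximum is attained only at $\lambda=3$. Combine this with (\ref{limD}).
\end{pf}

The analogy with the Potts glass \cite{dpr}, invoked by MS, suggests that $q_G/q_D\to1$ and that $T_G/T_D$ keeps growing with $m$. Neither happens for quadrupoles. Moreover, by Theorem \ref{T4}, both temperatures lie inside the anisotropic region when $m$ is large.

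\section{Concluding remarks}

For three-component quadrupoles with $J_0<-5J/7$, the $1RSB$ solution gives the true free energy near the transition. For every $m\ge4$, the isotropic sector freezes discontinuously, at the temperature given exactly by (\ref{bD}). For large $m$, this transition is pre-empted by anisotropic order for every $J_0$, so the discontinuous line in the MS phase diagram is not an equilibrium phase boundary there. The Potts glass differs because its self-overlap is fixed by its magnetization. For quadrupoles, the fourth-rank moment $W$ remains free.

Several questions are left open. For $m=3$ and $-5/7\le J_0/J<2/7$, where the paramagnet is still linearly stable down to $T_C$, we have solved only the isotropic sector. For $m\ge4$, we have not shown that $\zeta_b$ has exactly two atoms below $T_D$. By the proof of Theorem \ref{T2}, this would follow just below $T_D$ if the maximizer in (\ref{bD}) is unique and nondegenerate. Finally, the width of the $1RSB$ interval and the threshold $m_0$ are not explicit, and the constants $1/3$ and $16$ in Theorem \ref{T4} are not optimized.

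\end{document}
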